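\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{propos}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\newcommand{\erf}{\operatorname{erf}}

\title{Monomial bases for Temperley--Lieb quotients on arbitrary graphs\\ and the dimension of the symplectic blob algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a Temperley--Lieb algebra with directed relations on an arbitrary graph has a monomial basis indexed by pattern-avoiding fully commutative elements. For bipartite graphs we do the same for quotients by blob relations of any length, and we decide when the basis is finite. In type $\tilde C$ this gives bases of the two-boundary Temperley--Lieb algebra and the symplectic blob algebra over every commutative ring and for all parameters. We count the basis elements by the number of occurrences of each generator, and give a formula without summation for the dimension.
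\end{abstract}

\section{Introduction}

The Temperley--Lieb algebra \cite{TL} has a basis of monomials in its generators. Graham \cite{Gra} extended this fact to all Coxeter systems. Each of them has a generalized Temperley--Lieb algebra, with a monomial basis indexed by the \emph{fully commutative} (FC) elements, that is, the elements whose reduced expressions differ only by commutations. Stembridge \cite{St} characterized these elements by means of heaps.

In type $\tilde C_n$, $n\ge2$, lattice models with two boundaries lead to two further quotients.
\begin{itemize}
\item The two-boundary Temperley--Lieb algebra $2BTL_n$ \cite{dGN}, which has five parameters.
\item The symplectic blob algebra $SB_n$ \cite{MGP,GMP}, obtained from it by imposing $IJI=\kappa I$ and $JIJ=\kappa J$. Here $I$ and $J$ are the products of the odd and of the even generators.
\end{itemize}
Al Harbat, Gonz\'alez and Plaza \cite{AGP} showed that \emph{positive} FC elements index a basis of $2BTL_n$ and, with a sketched proof, that \emph{blobbed} ones index a basis of $SB_n$. They work over an algebraically closed field, with nonzero parameters of which the first five are specialized to functions of two. They also count both sets by affine length. This expresses $\dim SB_n$ as a sum of convolutions of partial sums of binomial coefficients.

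Other bases are known. De Gier and Nichols \cite{dGN} give a diagram basis of $2BTL_n$. Green, Martin and Parker \cite{GMP} identify $SB_n$ with the diagram algebra of \cite{MGP} when all six parameters are invertible. Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} construct a graded cellular basis. Cellular bases give the dimension as a sum of squares.

We remove the restrictions on the ring, the parameters and the Coxeter type from the basis theorems of \cite{AGP}, and find their exact range. Let $R$ be a nonzero commutative ring and $\Gamma$ a graph. We consider algebras $T$ generated by the vertices of $\Gamma$, in which nonadjacent vertices commute and $ss=\delta_ss$. Each edge may carry, in one direction or both, a relation that shortens an alternating word $sts\cdots$, called its leading word (Definition~\ref{def:datum}). A monomial is \emph{positive} if none of the shortening relations applies to it.

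\begin{thmx}\label{A}
The positive monomials form an $R$-basis of $T$ if and only if the following holds.
\begin{itemize}
\item[\rm(C)] Whenever $sts=\kappa_{st}s$ and $utu=\kappa_{ut}u$ are defining relations, with $s$ and $u$ distinct and nonadjacent, we have $\kappa_{st}\delta_u=\kappa_{ut}\delta_s$.
\end{itemize}
\end{thmx}

Now let $\Gamma$ be bipartite, with classes $I$ and $J$, and let $m\ge3$. We form a quotient $B_m(\lambda)$ of $T$ by shortening the products $IJI\cdots$ and $JIJ\cdots$ of $m$ factors, with coefficients $\lambda$ (Definition~\ref{def:blob}). A positive monomial that avoids both products is \emph{$m$-blobbed}. The algebra $SB_n$ is a case with $m=3$.

\begin{thmx}\label{B}
Let $\Gamma$ be connected and bipartite, with at least three vertices. The $m$-blobbed monomials form an $R$-basis of $B_m(\lambda)$ for every $\lambda$ if and only if {\rm(C)} and the following condition hold.
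\begin{itemize}
\item[\rm(L)] If the leading word of an edge relation begins or ends with a leaf of $\Gamma$, then $m$ is even, the word has at least four letters, and the right-hand side of the relation has no nonzero term of length one.
\end{itemize}
\end{thmx}

Theorem~\ref{finite} lists the cases in which this basis is finite. Both conditions hold for $2BTL_n$, whatever the parameters. As a consequence, the invertibility hypothesis of \cite{GMP} can be dropped (Corollary~\ref{gmp}).

For the enumeration we return to $2BTL_n$, with generators $\sigma_0,\dots,\sigma_n$. Let $h_i(w)$ be the number of letters $\sigma_i$ in $w$. Thus $h_n(w)$ is the affine length and $\sum_i h_i(w)$ is the Coxeter length. A \emph{path} is a sequence $\xi\in\mathbb Z^{n+1}$ with $|\xi_{i+1}-\xi_i|=1$ for $0\le i<n$, and it is \emph{grounded} if $\min\xi=0$. Put
\[
F_n=\sum_{\xi\text{ grounded}}\ \prod_{i=0}^n z_i^{\xi_i/2},\qquad Z=z_0z_1\cdots z_n,\qquad
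c_{n,t}=\binom{n}{\frac{n+t}2}-\binom{n}{\frac{n+t}2+1}\quad(t\ge0),
\]
with $c_{n,t}=0$ if $n+t$ is odd. Let $\{\,\cdot\,\}$ select the terms of a series in which all exponents are integers.

\begin{thmx}\label{C}
For $n\ge2$ and $m\ge3$,
\begin{equation}\label{eq:gf}
\sum_{w\ m\text{\rm-blobbed}}\ \prod_i z_i^{h_i(w)}=\sum_h2^{\nu(h)}\prod_i z_i^{h_i}-\left\{\frac{Z^{(m-1)/2}\,F_n^2}{1-Z^{1/2}}\right\}.
\end{equation}
Here $h$ runs over the sequences in $\mathbb Z_{\ge0}^{n+1}$ with all $|h_{i+1}-h_i|\le1$, and $\nu(h)$ is the number of $i$ with $h_i=h_{i+1}>0$. The number of $m$-blobbed elements with $h_0=r$ and $h_n=s$ is
\begin{equation}\label{eq:rs}
\binom{2n}{n+s-r}-\binom{2n}{n+s+r+1}-\!\!\sum_{t+t'\le2(r+s+1-m)}\!\!c_{n,t}\,c_{n,t'}\max\Bigl\{0,\,1+\min\bigl(t,t',\tfrac{t+t'}2-|r-s|\bigr)\Bigr\}.
\end{equation}
\end{thmx}

Let $b_{n,m}^s$ be the number of $m$-blobbed elements of affine length $s$. Then $p_{n,m}=\sum_sb_{n,m}^s$ is the rank of $B_m(\lambda)$, and $p_{n,3}=\dim SB_n$. Put $\gamma_n=\binom n{\lfloor n/2\rfloor}$. Let $\varepsilon_n=\gamma_n$ for even $n$ and $\varepsilon_n=0$ for odd $n$.

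\begin{thmx}\label{D}
For $n\ge2$, $m\ge3$ and $s\ge0$,
\begin{align}
b_{n,m}^s&=\sum_{|k|\le s}\binom{2n}{n+k}-\sum_{\substack{j,j'\ge0\\ j+j'\le2s+1-m}}\binom n{\lceil\frac{n+j}2\rceil}\binom n{\lceil\frac{n+j'}2\rceil},\label{eq:b}\\
p_{n,m}&=\frac{2m-3}4\,4^n+(n+1)2^n\gamma_n-n\binom{2n}n-2^{n-1}\varepsilon_n+\frac{(-1)^m}4\,\varepsilon_n^2.\label{eq:p}
\end{align}
For fixed $m$ and $n\to\infty$ we have $p_{n,m}\sim(\sqrt2-1)\sqrt{n/\pi}\;4^n$ and, uniformly in $s$,
\begin{equation}\label{eq:lim}
4^{-n}b_{n,m}^s=\erf(s/\sqrt n)\bigl(1-\erf(s/\sqrt n)\bigr)+O(n^{-1/2}).
\end{equation}
\end{thmx}

The proofs have two ingredients. The first is Bergman's diamond lemma \cite{Be}, applied to heaps. For the use of heaps to obtain such a basis in the simply laced case, see Green \cite[\S3.2]{Gr04}. Our work consists in classifying the overlaps between relations. The second is the description of positive elements by lattice paths, which is a form of the encoding of alternating heaps by Biagioli, Jouhet and Nadeau \cite{BJN}; see \cite{BBJN} for the resulting length series. We add the observation that an element which is not blobbed splits into two independent grounded paths.

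Section~\ref{s2} defines the algebras. Sections~\ref{s3} and~\ref{s4} prove Theorems~\ref{A} and~\ref{B}. Section~\ref{s5} counts grounded paths, Section~\ref{s6} counts positive elements, and Section~\ref{s7} proves Theorems~\ref{C} and~\ref{D}.

\section{The algebras and their heaps}\label{s2}

Let $\Gamma$ be a finite simple graph with vertex set $S$. Let $M$ be the monoid generated by $S$ with the relations $st=ts$ for nonadjacent $s,t$. Its elements are called \emph{monomials}, and $|w|$ is the length of $w$. We call $v$ a \emph{factor} of $w$ if $w=avb$ in $M$. An independent set of vertices is identified with the product of its elements. We write $[P,Q]_k=PQP\cdots$ for the alternating product of $k$ factors.

\begin{defi}\label{def:datum}
A \emph{datum} on $\Gamma$ consists of
\begin{itemize}
\item elements $\delta_s\in R$ for $s\in S$;
\item a set of ordered pairs of adjacent vertices, called \emph{arrows};
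\item for each edge $e$ carrying an arrow, an integer $m_e\ge3$ and elements $\kappa_{e,k}\in R$, $1\le k<m_e/2$.
\end{itemize}
Its algebra $T$ is the quotient of the monoid algebra $RM$ by the relations $ss=\delta_ss$ and the \emph{edge relations}
\[
[s,t]_{m_e}=\sum_{1\le k<m_e/2}\kappa_{e,k}\,[s,t]_{m_e-2k}\qquad\text{for each arrow }(s,t),\ e=\{s,t\}.
\]
The left-hand side of each relation is its \emph{leading word}. A monomial is \emph{positive} if no leading word is a factor of it. An arrow with $m_e=3$ is \emph{cubic}, and we write its relation as $sts=\kappa_{st}s$.
\end{defi}

\begin{defi}\label{def:blob}
Let $\Gamma$ be connected and bipartite, with classes $I,J$ and at least three vertices. Let $m\ge3$, and let $\lambda=(\lambda_k)_{1\le k<m/2}$ have entries in $R$. Then $B_m(\lambda)$ is the quotient of $T$ by
\[
[I,J]_m=\sum_k\lambda_k[I,J]_{m-2k},\qquad [J,I]_m=\sum_k\lambda_k[J,I]_{m-2k}.
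\]
A positive monomial is \emph{$m$-blobbed} if neither left-hand side is a factor of it.
\end{defi}

These monomials can be read in a Coxeter group. Let $(W,S)$ have graph $\Gamma$ and orders $m(s,t)$. By \cite[Proposition 3.3]{St}, the FC elements of $W$ correspond bijectively to the monomials with no factor $ss$ and no factor $[s,t]_{m(s,t)}$ with $3\le m(s,t)<\infty$. Suppose that each of the latter words has a leading word as a factor. Then the positive monomials are the FC elements that avoid the leading words. This applies to every datum if we take $m(s,t)=\infty$ on all edges.

\begin{exa}\label{ex:graham}
Graham's algebra of $(W,S)$ has a presentation of the above form \cite[Proposition 2.6]{Gr06}. Each edge with $m(s,t)<\infty$ carries both arrows, with $m_e=m(s,t)$. All $\delta_s$ are equal and all cubic coefficients are $1$, so (C) holds. Thus Theorem~\ref{A} contains Graham's basis theorem. It also covers the algebras obtained when any set of edges with $m(s,t)\ge4$ is given a single cubic arrow instead.
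\end{exa}

\begin{exa}\label{ex:2b}
The \emph{two-boundary datum} lives on the path $\sigma_0,\dots,\sigma_n$, $n\ge2$. Its arrows are the pairs $(\sigma_i,\sigma_{i\pm1})$ with $0<i<n$, all cubic. The coefficients are $\kappa_L$ for $(\sigma_1,\sigma_0)$, $\kappa_R$ for $(\sigma_{n-1},\sigma_n)$, and $1$ otherwise. We take $\delta_{\sigma_0}=\delta_L$, $\delta_{\sigma_n}=\delta_R$, and $\delta_{\sigma_i}=\delta$ otherwise. Then $T=2BTL_n$ and $B_3(\kappa)=SB_n$. The positive and the $3$-blobbed monomials are the positive and the blobbed FC elements of \cite{AGP}. Condition (C) reads $\delta=\delta$, and (L) is vacuous.

Larger values of $m$ arise naturally. In a finite-dimensional representation of $2BTL_n$ over a field, some monic polynomial of degree $\ell\ge1$ annihilates both $IJ$ and $JI$. The representation therefore factors through some $B_{2\ell+1}(\lambda)$.
\end{exa}

The \emph{heap} $H(w)$ is the set of letters of a word for $w$, each labelled by its vertex. Its order is generated by $x<y$ whenever $x$ stands to the left of $y$ and their labels are equal or adjacent. We use the following standard facts \cite{Vi,St}. Elements with equal or adjacent labels are comparable, and the two elements of a covering relation have equal or adjacent labels. Order ideals correspond to factorizations $w=ab$. In a factorization $w=avb$ the letters of $v$ form a convex subset isomorphic to $H(v)$, and every convex subset arises in this way. Deleting a subset of $H(w)$ leaves a well-defined monomial.

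\section{Positive monomials and the basis of $T$}\label{s3}

The lemmas of this section apply both to $T$ and to $B_m(\lambda)$. In the second case $[I,J]_m$ and $[J,I]_m$ count as leading words.

A \emph{redex} of $w$ is a convex subset $\rho\subseteq H(w)$ which is the heap of a leading word. It has \emph{layers} $X_1,\dots,X_k$, namely the factors of $[P,Q]_k$, or the two letters of $ss$. In the first case we call $\rho$ a \emph{band} of type $\{P,Q\}$. Here $P\cup Q$ is an edge or all of $S$, so it is connected.

Let $r_\rho(w)\in RM$ be the result of applying the relation at $\rho$. Each of its terms is obtained by deleting some initial layers of $\rho$, never the last one. It is equally obtained by deleting some final layers, never the first one. In particular $r_\rho(w)$ depends only on $w$ and $\rho$.

Let $N_d$ be the span of all $w-r_\rho(w)$ with $|w|<d$. The ideal of relations is $\bigcup_dN_d$. Two redexes of $w$ are \emph{compatible} if $r_\rho(w)-r_{\rho'}(w)\in N_{|w|}$. The diamond lemma takes the following form.

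\begin{lem}\label{diamond}
If any two redexes of any monomial are compatible, then the monomials without redexes form a basis of the quotient algebra.
\end{lem}
\begin{proof}
For each $w$ that has a redex, choose one, $\rho$, and set $\Phi(w)=w-r_\rho(w)$. For the other monomials set $\Phi(w)=w$. The map $\Phi$ is unitriangular with respect to length, so the $\Phi(w)$ form a basis of $RM$. By compatibility and induction on $d$, the module $N_d$ is spanned by those $\Phi(w)$ for which $w$ has a redex and $|w|<d$.
\end{proof}

\begin{lem}\label{sep}
Let $w=avb$, with $\rho$ a redex inside $av$ and $\rho'$ a redex inside $vb$. Suppose that $r_\rho$ can be computed by deleting only letters of $a$, and $r_{\rho'}$ by deleting only letters of $b$. Then $\rho$ and $\rho'$ are compatible. The supposition holds whenever $v$ is an independent set, possibly empty.
\end{lem}
\begin{proof}
We have $r_\rho(av)=a'v$ and $r_{\rho'}(vb)=vb'$, where $a'$ and $b'$ are combinations of monomials shorter than $a$ and $b$ respectively. Hence
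\[
r_\rho(w)-r_{\rho'}(w)=a'(vb-vb')-(av-a'v)b'\in N_{|w|}.
\]
If $v$ is independent, its letters are maximal in $H(av)$. Those belonging to $\rho$ then lie in its last layer and need not be deleted. The argument for $\rho'$ is dual.
\end{proof}

\begin{lem}\label{cover}
Let $x$ lie in the layer $X_i$ of a redex with $k$ layers. If $i=1$ or $i\le k-2$, every upper cover of $x$ in $H(w)$ lies in $X_{i+1}$. If $i=k$ or $i\ge3$, every lower cover of $x$ lies in $X_{i-1}$.
\end{lem}
\begin{proof}
In the first case the redex contains an element $x'>x$ with the same label as $x$. An upper cover $y$ of $x$ is comparable with $x'$, so $y\le x'$. By convexity $y$ belongs to the redex, and therefore to $X_{i+1}$. The second case is dual.
\end{proof}

\begin{lem}\label{align}
Let $\rho,\rho'$ be bands of the same type, with layers $X_1,\dots,X_k$ and $X'_1,\dots,X'_k$. Suppose that $X_i$ meets $X'_j$, where $i,j<k$ or $i,j>1$. Then $r_\rho(w)=r_{\rho'}(w)$.
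\end{lem}
\begin{proof}
Let the type be $\{P,Q\}$. Take $x\in X_l$ and a vertex $t\in P\cup Q$ adjacent to the label of $x$. By convexity, the element labelled $t$ in $X_{l+1}$ is the lowest element labelled $t$ above $x$ in $H(w)$. Likewise the one in $X_{l-1}$ is the highest below $x$. The same holds for $\rho'$.

Assume $i,j<k$, the other case being dual. Apply this rule back and forth between two layers. Since $P\cup Q$ is connected, we get $X_i=X'_j$ and $X_{i+1}=X'_{j+1}$. The rule then gives $X_{i+l}=X'_{j+l}$ whenever both are defined. After exchanging $\rho$ and $\rho'$ if necessary, $\rho'$ is $\rho$ shifted up by $d$ layers, with $0\le d\le k-2$.

The union $\rho\cup\rho'$ is convex. Indeed, consider a saturated chain between two of its elements. By Lemma~\ref{cover} the chain stays in $X_1\cup\dots\cup X_d$ until it reaches $\rho'$. It then stays in $\rho'$, because $\rho'$ is convex and the top of the chain lies weakly below an element of $\rho'$.

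So the union is a factor of $w$, an alternating product of $k+d$ layers. The two relations have the same coefficients. Shortening this product by $2l$ layers at either end gives the same monomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In the situation of (C), the monomial $su\,t\,su$ equals both $\kappa_{st}\delta_u\,su$ and $\kappa_{ut}\delta_s\,su$ in $T$. Since $su$ is positive, (C) is necessary.

Conversely, assume (C). All redexes are chains. Let $\rho$ be $x_1<\dots<x_k$ and let $\rho'\ne\rho$ be $y_1<\dots<y_l$. By Lemma~\ref{diamond} it suffices to show that they are compatible.

\medskip\noindent\textbf{Case A.} The redexes are disjoint. Put $(x^-,x^+)=(x_2,x_{k-1})$ if $k\ge3$, and $(x^-,x^+)=(x_1,x_2)$ if $k=2$. Define $y^\pm$ in the same way. By Lemma~\ref{cover}, an ascending saturated chain can leave $\rho$ only from an element $\ge x^+$, and can enter $\rho'$ only at an element $\le y^-$. So if some element of $\rho$ lies below some element of $\rho'$, then $x^+<y^-$. The reverse situation gives $y^+<x^-$. As $x^-\le x^+$ and $y^-\le y^+$, the two cannot both occur. Hence the order ideal generated by one redex misses the other, and Lemma~\ref{sep} applies with $v=1$.

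\medskip\noindent\textbf{Case B.} The redexes share two consecutive elements. Since they are distinct, neither is of the form $ss$. They are thus bands on the same edge, and Lemma~\ref{align} applies.

\medskip\noindent\textbf{Case C.} We have $x_i=y_j$, and Case B does not hold. Suppose first that $i<k$ and $j<l$. Then $x_i$ has two upper covers, so $i=k-1\ge2$ and $j=l-1\ge2$ by Lemma~\ref{cover}. It then has two lower covers too, so $i=j=2$ and $k=l=3$. The dual argument gives the same conclusion if $i,j>1$.

In this situation the leading words are $sts$ and $utu$. The elements $x_1\ne y_1$ are both covered by $x_2$, so $s$ and $u$ are distinct and nonadjacent. By Lemma~\ref{cover}, an element strictly between two elements of $\rho\cup\rho'$ is both $\ge x_2$ and $\le x_2$. So the union is convex, and $w=a\,su\,t\,su\,b$. Modulo $N_{|w|}$,
\[
r_\rho(w)=\kappa_{st}\,a\,suu\,b\equiv\kappa_{st}\delta_u\,a\,su\,b,\qquad r_{\rho'}(w)\equiv\kappa_{ut}\delta_s\,a\,su\,b.
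\]
These agree by (C).

The only remaining possibility, up to exchanging $\rho$ and $\rho'$, is $i=k$ and $j=1$. Write $w=asb$, where $as$ is the order ideal generated by $x_k$. Then Lemma~\ref{sep} applies with $v=s$.
\end{proof}

\section{Blobbed monomials and the basis of $B_m(\lambda)$}\label{s4}

In this section $\Gamma$ is connected and bipartite with at least three vertices. Hence no edge joins two leaves. A band of type $\{I,J\}$ is called \emph{full}, and its layers $X_2,\dots,X_{m-1}$ are \emph{inner}.

\begin{lem}\label{products}
The monomials $[I,J]_k$ and $[J,I]_k$ are positive for all $k$ if and only if no cubic arrow starts at a leaf.
\end{lem}
\begin{proof}
Between two consecutive letters $s$ there is exactly one copy of each neighbour of $s$. So there is no factor $ss$, and $sts$ occurs as a factor for some $k$ exactly when $s$ is a leaf. A factor $stst$ would require two adjacent leaves.
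\end{proof}

\begin{lem}\label{fullcover}
Let $x$ lie in the layer $X_i$ of a full band, and let $s$ be its label. If $i<m$, the upper covers of $x$ in $H(w)$ are exactly the elements of $X_{i+1}$ labelled by neighbours of $s$. The dual statement holds if $i>1$.
\end{lem}
\begin{proof}
These elements cover $x$ by convexity, and there is one for each neighbour of $s$. Any $y>x$ whose label is equal or adjacent to $s$ is comparable with one of them, and so lies weakly above it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Assume (C) and (L). By Lemma~\ref{diamond} and the proof of Theorem~\ref{A}, it suffices to show that a full band $\rho$ is compatible with every redex $\rho'$. Write $w=aX_1\cdots X_mb$.

\medskip\noindent\textbf{Case A.} The redex $\rho'$ meets no inner layer. Suppose that a letter of $aX_1$ and a letter of $X_mb$ have equal or adjacent labels. Then some element of $X_2$ has a label equal or adjacent to both, and it lies strictly between them. So there is no covering relation between $aX_1$ and $X_mb$. The Hasse diagram of $\rho'$ is connected, so $\rho'$ lies inside one of these two parts. Lemma~\ref{sep} applies with $v=X_1$ or $v=X_m$.

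\medskip\noindent\textbf{Case B.} The redex $\rho'$ meets an inner layer. If $\rho'$ is full, Lemma~\ref{align} applies. By Lemma~\ref{fullcover}, $\rho'$ is not of the form $ss$. So let $\rho'$ be an alternating chain $y_1<\dots<y_l$ with $l\ge3$. Comparing the numbers of covers in Lemmas~\ref{cover} and~\ref{fullcover} gives:
\begin{equation}\label{eq:leaf}
\text{if $y_j\in X_i$, and either $j\le l-2$, $i<m$ or $j\ge3$, $i>1$, then the label of $y_j$ is a leaf.}
\end{equation}

Let $y_j\in X_i$ with $1<i<m$, and suppose that $1<j<l$. Then $y_{j-1}\in X_{i-1}$, and its label is a leaf by \eqref{eq:leaf}. So the label of $y_j$ is not a leaf, and \eqref{eq:leaf} forces $j=2$ and $l=3$. The leading word then has three letters and begins with a leaf, contrary to (L).

Hence $j=l$ or $j=1$, and by duality we may take $j=l$. The label of $y_l$ is a leaf by \eqref{eq:leaf}. So $m$ is even and $l\ge4$, by (L). The label of $y_{l-1}\in X_{i-1}$ is not a leaf, so \eqref{eq:leaf} gives $i=2$. Thus $y_{l-1}\in X_1$, $y_l\in X_2$, and $y_1,\dots,y_{l-2}$ are letters of $a$. By (L), $r_{\rho'}$ can be computed by deleting only some of $y_1,\dots,y_{l-2}$. Since $m$ is even, $r_\rho$ can be computed by deleting only some of $X_3,\dots,X_m$. Lemma~\ref{sep} applies with $v=X_1X_2$.

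\medskip
For the converse, assume that the $m$-blobbed monomials form a basis for every $\lambda$. Condition (C) follows as before, since $su$ is $m$-blobbed. Let $m_0\in\{1,2\}$ have the parity of $m$. For $c=0,1$ let $B^c$ be the quotient defined by $[I,J]_m=c[I,J]_{m_0}$ and $[J,I]_m=c[J,I]_{m_0}$.

Let $\omega$ be a leading word on an edge $e=\{s,t\}$ that ends with the leaf $t$; the case where it begins with $t$ is dual. Name the classes $P\ni s$ and $Q\ni t$. A positive monomial with fewer than $m$ letters from $\{s,t\}$ is $m$-blobbed.

Suppose that $\omega=tst$. This is a factor of $[Q,P]_m$. So in $T$ the latter equals a combination $f$ of positive monomials, each with fewer than $m$ letters from $\{s,t\}$. In $B^0$ we have $f=0$, so all coefficients of $f$ vanish. Then the $m$-blobbed monomial $[Q,P]_{m_0}$ is zero in $B^1$, a contradiction. Hence $m_e\ge4$. This argument shows that no cubic arrow starts at any leaf.

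Write $\omega=\omega_0st$, and let $\omega_k$ be $\omega_0$ with its first $2k$ letters removed. Put $P^-=P\setminus\{s\}$, which commutes with $s$ and $t$. Let $\theta$ be the coefficient of the term of length one in the relation for $\omega$, or $0$ if there is no such term. That relation gives, in $T$,
\begin{equation}\label{eq:conv}
\omega_0[P,Q]_m=\sum_{1\le k\le m_e/2-1}\kappa_{e,k}\,\omega_k[P,Q]_m+\theta\,P^-[Q,P]_{m-1}.
\end{equation}
The last monomial is positive by Lemma~\ref{products}, and has $m-1$ letters from $\{s,t\}$. Reading \eqref{eq:conv} in $B^0$ gives $\theta=0$.

If $m$ were odd, \eqref{eq:conv} would give $\omega_0P=\sum_k\kappa_{e,k}\,\omega_kP$ in $B^1$. Each monomial here is $P^-$ times an alternating word in $s,t$ of length less than $m_e$, so it is positive. It is $m$-blobbed, since it omits the neighbours of $s$ other than $t$. These monomials have different lengths, so we have a contradiction. This proves (L).
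\end{proof}

For instance, Graham's algebra of type $\tilde C_n$ satisfies (L) exactly when $m$ is even. We now determine when the basis is finite.

\begin{teo}\label{finite}
Assume {\rm(L)}. There are finitely many $m$-blobbed monomials if and only if $\Gamma$ is a path which can be numbered $\sigma_0,\dots,\sigma_n$ so that:
\begin{enumerate}
\item[\rm(i)] $(\sigma_i,\sigma_j)$ is a cubic arrow whenever $0<i<n$, $|i-j|=1$ and $j\ne0$;
\item[\rm(ii)] the edge $\{\sigma_0,\sigma_1\}$ carries an arrow, and either one of its leading words is a factor of $\sigma_0\sigma_1\sigma_0\sigma_1\sigma_0$, or $(n,m)=(2,3)$.
\end{enumerate}
In particular, for odd $m$ and $(n,m)\ne(2,3)$, only the leading words of the two-boundary datum give a finite basis.
\end{teo}
\begin{proof}
Suppose that there are finitely many. A full band is not a chain, and it involves every vertex. If $v_1,\dots,v_k$ were an induced cycle, the heaps of the powers of $v_1\cdots v_k$ would be chains without redexes. So $\Gamma$ is a tree. Every edge $\{s,t\}$ carries an arrow, since otherwise all powers of $st$ are $m$-blobbed.

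Let $\Gamma'\ne\Gamma$ be a subpath with at least three vertices. By Lemma~\ref{products} applied to $\Gamma'$, some cubic arrow inside $\Gamma'$ starts at an end of $\Gamma'$. By (L), this end is not a leaf of $\Gamma$. Taking for $\Gamma'$ a path between two leaves, we see that $\Gamma$ must itself be a path. Taking the subpath that starts with $\sigma_i,\sigma_j$ and runs to a leaf, we see that $(\sigma_i,\sigma_j)$ is a cubic arrow whenever $0<i,j<n$ and $|i-j|=1$.

The heaps of the powers of $\sigma_0\sigma_1\cdots\sigma_n\sigma_{n-1}\cdots\sigma_1$ are chains. Their only alternating factors with at least three letters are $\sigma_1\sigma_0\sigma_1$ and $\sigma_{n-1}\sigma_n\sigma_{n-1}$. So one of these is a leading word, and (i) holds after reversing the numbering if necessary.

Finally, consider the powers of $\sigma_0\sigma_2\sigma_1\sigma_0\sigma_1$. They have no factor $ss$. All their alternating factors with at least three letters are factors of $\sigma_0\sigma_1\sigma_0\sigma_1\sigma_0$. They contain no full band if $n\ge3$, since $\sigma_3$ is absent. The same holds if $n=2$ and $m\ge4$, since there are two letters $\sigma_1$ between consecutive letters $\sigma_2$. This forces (ii).

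Conversely, assume (i) and (ii), and let $w$ be $m$-blobbed. We claim that for $1\le i\le n$ there is a $\sigma_{i-1}$ between any two consecutive letters $\sigma_i$. This is clear for $i=n$. If it failed for some $i<n$, then by downward induction there would be at most one $\sigma_{i+1}$ between the two letters. This would give a factor $\sigma_i\sigma_i$ or $\sigma_i\sigma_{i+1}\sigma_i$, and the claim follows. There is also a $\sigma_1$ between any two letters $\sigma_0$. So $\sigma_0$ and $\sigma_1$ alternate in $w$, and it suffices to bound the number of letters $\sigma_1$.

If $(n,m)=(2,3)$, no $\sigma_2$ lies between consecutive letters $\sigma_1$, as this would produce a full band. The letters from the first $\sigma_1$ to the last then form an alternating factor, whose length is bounded by (ii).

Otherwise $\sigma_0\sigma_1\sigma_0\sigma_1\sigma_0$ is not a factor of $w$. Let $w'$ be the interval of $H(w)$ from the second $\sigma_1$ to the last but one. A factor $\sigma_1\sigma_0\sigma_1$ of $w'$ would extend to a factor $\sigma_0\sigma_1\sigma_0\sigma_1\sigma_0$ of $w$. So $w'$ is $m$-blobbed for the two-boundary datum. Its length is bounded by Lemma~\ref{depth}, whose proof does not use the present theorem.
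\end{proof}

\begin{coro}\label{gmp}
Let $n\ge2$. Over any field and for all values of the six parameters, the natural map from $SB_n$ to the diagram algebra of \cite{MGP,GMP} is an isomorphism.
\end{coro}
\begin{proof}
We use three facts from \cite{GMP}. The diagram algebra has a finite basis that does not depend on the parameters (\S2). The natural map is surjective (Proposition 2.4 and \S3). It is bijective when the parameters are invertible (Theorem 3.4). By Theorem~\ref{B}, $\dim SB_n$ does not depend on the parameters either. So the two dimensions always agree.
\end{proof}

\section{Grounded paths and the Catalan triangle}\label{s5}

From now on we use the two-boundary datum. By the reflection principle, the number of nonnegative walks from $p\ge0$ to $q\ge0$ with $N$ steps $\pm1$, where $N\equiv p+q\pmod2$, is
\begin{equation}\label{eq:refl}
\binom N{\frac{N+q-p}2}-\binom N{\frac{N+p+q}2+1}.
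\end{equation}
The numbers $c_{n,t}$ are the case $N=n$, $p=0$, $q=t$. They form the Catalan triangle used in \cite{AGP}. Put $g_j=\binom n{\lceil(n+j)/2\rceil}$ for $j\ge0$.

\begin{lem}\label{grounded}
There are $c_{n,p+q}$ grounded paths with $\xi_0=p$ and $\xi_n=q$, and $g_j$ grounded paths with $\xi_n=j$. Moreover,
\[
\sum_jg_j=2^n,\qquad\sum_j(-1)^jg_j=\varepsilon_n,\qquad\sum_jjg_j=(n+1)\gamma_n-\tfrac12\varepsilon_n-2^{n-1}.
\]
\end{lem}
\begin{proof}
Subtract the number of positive paths from the number of nonnegative ones, using \eqref{eq:refl}. This gives the first count. The sum over $p$ telescopes and gives the second.

Note that $g_j$ is also the number of sequences in $\{\pm1\}^n$ whose sum $S$ is $j$ or $-j-1$. This gives the first sum. The second follows from $g_j=g_{j+1}$ for $j\not\equiv n\pmod2$. For the third, the identity $(2k-n)\binom nk=n\bigl(\binom{n-1}{k-1}-\binom{n-1}k\bigr)$ yields
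\begin{equation}\label{eq:abs}
\sum_k|2k-n|\binom nk=2n\binom{n-1}{\lfloor n/2\rfloor}=(n+1)\gamma_n-\varepsilon_n.
\end{equation}
Now $j=|S|$ if $S\ge0$, while $j=|S|-1$ for the $(2^n-\varepsilon_n)/2$ sequences with $S<0$.
\end{proof}

\section{Counting positive elements}\label{s6}

The results of this section are essentially contained in \cite{BJN,GMP}. We prove them in the form needed below.

\begin{lem}\label{alt}
A monomial is positive if and only if, for each $i<n$, its letters $\sigma_i$ and $\sigma_{i+1}$ alternate.
\end{lem}
\begin{proof}
If they alternate, every neighbour of $\sigma_i$ occurs between any two letters $\sigma_i$, so there is no redex. Otherwise, choose $i$ and consecutive letters $x<y$ labelled $\sigma_i$ such that some neighbour of $\sigma_i$ does not occur between them. Make the choice so that the interval $[x,y]$ is as small as possible. If no neighbour occurs, the interval is a redex $\sigma_i\sigma_i$. If the other neighbour $\sigma_k$ occurs, then $0<i<n$, and by minimality $\sigma_k$ occurs only once. The interval is then a redex $\sigma_i\sigma_k\sigma_i$.
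\end{proof}

\begin{defi}
A \emph{frame} is a pair of paths $(\alpha,\beta)$ with $\alpha_0,\beta_0$ odd, $\alpha_i\ge\beta_i$ for all $i$, and $\alpha_{i+1}\ge\beta_i$ for $i<n$. Frames are taken up to adding the same even constant to both paths. The \emph{grid} of a frame is
\[
G=\{(i,y):\ y\equiv i\ (\mathrm{mod}\ 2),\ \beta_i<y<\alpha_i\}.
\]
Reading its rows from bottom to top, with $(i,y)$ read as $\sigma_i$, gives a monomial $w(\alpha,\beta)$.
\end{defi}

\begin{propos}\label{frames}
The map $(\alpha,\beta)\mapsto w(\alpha,\beta)$ is a bijection from frames to positive monomials, and $2h_i=\alpha_i-\beta_i$. The generating function of positive monomials is the first sum on the right of \eqref{eq:gf}.
\end{propos}
\begin{proof}
Column $i$ has $(\alpha_i-\beta_i)/2$ points. Columns $i$ and $i+1$ together have exactly one point at each height $y$ with
\begin{equation}\label{eq:two}
\max(\beta_i,\beta_{i+1})\le y\le\min(\alpha_i,\alpha_{i+1}),
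\end{equation}
and no other points. So their letters alternate, and $w(\alpha,\beta)$ is positive.

A monomial is determined by its subwords on the pairs $\{\sigma_i,\sigma_{i+1}\}$. Given $h_i$, there are at most four alternating subwords on this pair, and they correspond exactly to the permitted steps of $(\alpha,\beta)$:
\begin{itemize}
\item $(+,-)$ gives $h_{i+1}=h_i+1$, and $(-,+)$ gives $h_{i+1}=h_i-1$;
\item $(+,+)$ gives $h_{i+1}=h_i$ with $\sigma_i$ first, or the empty word if $h_i=0$;
\item $(-,-)$ gives $h_{i+1}=h_i$ with $\sigma_{i+1}$ first.
\end{itemize}
The definition of a frame forbids $(-,+)$ and $(-,-)$ exactly when $h_i=0$. Both assertions follow.
\end{proof}

\begin{coro}\label{pos}
There are $\binom{2n}{n+s-r}-\binom{2n}{n+s+r+1}$ positive monomials with $h_0=r$ and $h_n=s$. There are $a_n^s=\sum_{|k|\le s}\binom{2n}{n+k}$ with $h_n=s$.
\end{coro}
\begin{proof}
The sequence $\alpha_0-\beta_0,\ \alpha_1-\beta_0,\ \alpha_1-\beta_1,\ \dots,\ \alpha_n-\beta_n$ is an arbitrary nonnegative walk with $2n$ steps from $2r$ to $2s$. Apply \eqref{eq:refl}, and then sum over $r$.
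\end{proof}

The formula for $a_n^s$ is Theorem C of \cite{AGP}.

\section{Counting blobbed elements}\label{s7}

To a frame we attach two grounded paths and an integer,
\[
\xi=\alpha-\min\alpha,\qquad\eta=\max\beta-\beta,\qquad d=\min\alpha-\max\beta+1.
\]
They satisfy
\begin{equation}\label{eq:h}
2h_i=\xi_i+\eta_i+d-1\qquad(0\le i\le n).
\end{equation}

\begin{lem}\label{depth}
The monomial $w(\alpha,\beta)$ is $m$-blobbed if and only if $d<m$. In that case $2h_i\le2n+m-2$ for all $i$.
\end{lem}
\begin{proof}
Call row $y$ complete if it contains $(i,y)$ for all $i\equiv y\pmod2$, so that it reads $I$ or $J$. This means that \eqref{eq:two} holds for every $i$, that is, $\max\beta\le y\le\min\alpha$. If $d\ge m$, then $m$ consecutive complete rows form a full band.

Conversely, take a full band. If two elements in consecutive layers have adjacent labels, one covers the other. By \eqref{eq:two} their heights then differ by one. Since $\Gamma$ is connected, the layers are consecutive complete rows, and $d\ge m$.

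The bound follows from \eqref{eq:h}, as $\xi_i,\eta_i\le n$.
\end{proof}

\begin{propos}\label{triples}
The positive monomials that are not $m$-blobbed correspond bijectively to the triples $(\xi,\eta,d)$ in which $\xi,\eta$ are grounded paths, $d\ge m$, and $\xi_0+\eta_0+d$ is odd.
\end{propos}
\begin{proof}
The parity condition follows from \eqref{eq:h}. Given a triple, the only frame that can produce it is $\beta=c-\eta$, $\alpha=c+d-1+\xi$, where $c-\eta_0$ is odd. The parity condition makes $\alpha_0$ odd, and $\min\alpha>\max\beta$, so this is a frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{eq:h}, a triple has weight $Z^{(d-1)/2}\prod_iz_i^{(\xi_i+\eta_i)/2}$. The parity of $\xi_i+\eta_i$ does not depend on $i$. So the parity condition says precisely that all exponents are integers. Summing over the triples and using Proposition~\ref{frames} gives \eqref{eq:gf}.

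Now fix $h_0=r$ and $h_n=s$, and put $t=\xi_0+\xi_n$ and $t'=\eta_0+\eta_n$. The equations \eqref{eq:h} for $i=0$ and $i=n$ are equivalent to
\[
d=r+s+1-\tfrac{t+t'}2,\qquad\xi_0+\eta_0=r-s+\tfrac{t+t'}2.
\]
So $d\ge m$ describes the range of summation in \eqref{eq:rs}. The maximum in \eqref{eq:rs} counts the solutions $(\xi_0,\eta_0)\in[0,t]\times[0,t']$ of the second equation. Each solution gives $c_{n,t}c_{n,t'}$ triples by Lemma~\ref{grounded}. Subtract the total from the first count in Corollary~\ref{pos}.
\end{proof}

\begin{exa}
For $n=2$ we have $F_2=z_1^{1/2}(1+z_0+z_2)+(z_0z_2)^{1/2}$. Setting every $z_i=q$ in \eqref{eq:gf}, with $m=3$, shows that the basis of $SB_2$ has length polynomial $1+3q+5q^2+6q^3+4q^4$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{D}]
By \eqref{eq:h}, a triple of affine length $s$ is the same as a pair of grounded paths with $\xi_n+\eta_n\le2s+1-m$; the parity condition is automatic. Their number is
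\[
d_{n,m}^s=\sum_{j+j'\le2s+1-m}g_jg_{j'}.
\]
Since $b_{n,m}^s=a_n^s-d_{n,m}^s$, this proves \eqref{eq:b}.

Both $a_n^s$ and $d_{n,m}^s$ equal $4^n$ for large $s$. Hence
\[
p_{n,m}=\sum_{s\ge0}(4^n-d_{n,m}^s)-\sum_{s\ge0}(4^n-a_n^s).
\]
The second sum is $\sum_k|k|\binom{2n}{n+k}=n\binom{2n}n$, by \eqref{eq:abs} with $2n$ in place of $n$. In the first sum, $g_jg_{j'}$ occurs $\lfloor(j+j'+m)/2\rfloor$ times. Using $\lfloor k/2\rfloor=(2k-1+(-1)^k)/4$ and Lemma~\ref{grounded}, we find that the first sum equals
\[
2^n\sum_jjg_j+\frac{2m-1}4\,4^n+\frac{(-1)^m}4\,\varepsilon_n^2.
\]
Substituting the value of $\sum_jjg_j$ gives \eqref{eq:p}. The asymptotic formula for $p_{n,m}$ follows from $\gamma_n\sim2^n\sqrt{2/(\pi n)}$ and $\binom{2n}n\sim4^n/\sqrt{\pi n}$.

Finally, put $x=s/\sqrt n$. Let $S_k$ be a sum of $k$ independent uniform signs, and let $Y,Y'$ be independent standard normal variables. By the Berry--Esseen theorem \cite[XVI.5]{Fe}, the distribution functions of $S_k/\sqrt k$ and $Y$ differ uniformly by $O(k^{-1/2})$. Hence
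\[
4^{-n}a_n^s=\mathbb P(|S_{2n}|\le2s)=\mathbb P(|Y|\le\sqrt2\,x)+O(n^{-1/2})=\erf(x)+O(n^{-1/2}).
\]
By the proof of Lemma~\ref{grounded}, $2^{-n}g_j$ is the law of a variable that differs from $|S_n|$ by at most $1$. Uniform distance between distribution functions is subadditive under convolution, and $|Y|+|Y'|$ has bounded density. Therefore
\[
4^{-n}d_{n,m}^s=\mathbb P(|Y|+|Y'|\le2x)+O(n^{-1/2}).
\]
Now $|Y|+|Y'|=\max(|Y+Y'|,|Y-Y'|)$, and the variables $(Y\pm Y')/\sqrt2$ are independent and standard normal. So the last probability is $\erf(x)^2$, which proves \eqref{eq:lim}.
\end{proof}

Table~\ref{tab} lists some values of \eqref{eq:p}. The row $m=3$ agrees with the dimensions computed in \cite{AGP}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline\hline
$m=3$ & 19 & 84 & 335 & 1428 & 5748 & 24104 & 97287 & 404148\\ \hline
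$m=4$ & 29 & 116 & 481 & 1940 & 7996 & 32296 & 132505 & 535220\\ \hline
$m=5$ & 35 & 148 & 591 & 2452 & 9844 & 40488 & 162823 & 666292\\ \hline
\end{tabular}
\caption{The ranks $p_{n,m}$.}\label{tab}
\end{table}

\end{document}
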